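# Slow solutions of damped semilinear evolution equations: genericity, non-gradient nonlinearities, and no spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghisi, Gobbino and Haraux proved that $u''+u'+Au+\nabla F(u)=0$ has a nonempty open set of solutions decaying no faster than $t^{-1/p}$, when $0$ is an isolated eigenvalue of $A$ and $\nabla F$ has order $1+p$. We remove the gradient structure, which they later posed as an open problem. If the Lipschitz constant of the nonlinearity vanishes at the origin, we replace "nonempty open" by "open and dense". We also prove a generic lower bound with no spectral gap, assuming of $A$ only that $0\in\sigma(A)$. Three counterexamples show that these results are sharp.

## 1. Introduction

Let $A\ge0$ be self-adjoint on a real Hilbert space $H$, let $X=D(A^{1/2})\times H$, and fix $p>0$. We study
$$u''+u'+Au+f(u,u')=0,\tag{1}$$
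where $f:X\to H$ is Lipschitz on bounded sets and $f(0)=0$. For $U=(u,v)\in X$ put
$$\|U\|^2=|u+v|^2+|v|^2+2|A^{1/2}u|^2,\qquad e(U)^2=|v|^2+|A^{1/2}u|^2 .$$
This norm is equivalent to the usual one, and $B_\rho$ denotes its open ball of radius $\rho$. Let $P$ be the orthogonal projection onto $K=\ker A$.

A global solution $U=(u,u')$, or its initial datum, is called

- *decaying* if $U(t)\to0$;
- *fast* if $\|U(t)\|=O(e^{-ct})$ for some $c>0$;
- *slow* if $\liminf_{t\to\infty} t^{1/p}|u(t)|>0$.

We write $\mathcal F$ for the set of fast data. The spectral gap hypothesis is

**(Gap)** $K\ne\{0\}$ and $\sigma(A)\subset\{0\}\cup[\nu,\infty)$ for some $\nu\in(0,1]$.

### 1.1. Previously known results

Call $F\in C^1(D(A^{1/2}))$ a *potential* if $F\ge0$, $F(0)=0$, and its derivative is represented by a map $\nabla F:D(A^{1/2})\to H$ that is Lipschitz on bounded sets. For $f=\nabla F(u)$, Ghisi, Gobbino and Haraux proved two results.

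**Upper bound** [1, Theorem 2.2]. *Suppose that $\langle\nabla F(u),u\rangle\ge cF(u)$ for some $c>0$, and that $|u|^{p+2}\le C_B(|A^{1/2}u|^2+F(u))$ on each bounded set $B\subset D(A^{1/2})$. Then all solutions are global and $\|U(t)\|=O(t^{-1/p})$.*

**Main theorem** [1, Theorem 2.3]. *Assume (Gap). Suppose that $\langle\nabla F(u),u\rangle\ge0$ and $|\nabla F(u)|\le R(|u|^{1+p}+|A^{1/2}u|^{1+\alpha})$ near $0$, with $\alpha>0$. Then a nonempty open set of data satisfies, for some $M>0$,*
$$|u(t)|\ge M(1+t)^{-1/p}\qquad\text{for all }t\ge0.\tag{2}$$

The sign condition is used in the proof in [1] and is listed when the theorem is quoted in [2].

In [2] the same authors proved that every decaying solution is slow or fast. They assume the same growth condition and that $\sigma(A)$ has no finite accumulation point. They also constructed families of fast solutions. The genericity of slow solutions is raised in [1], and [2, Section 3] states that "existence of slow solutions without this gradient structure remains an open problem".

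Genericity is known in some special or different settings.

- For $u_{tt}+u_t-\Delta u+|u|^pu=0$ with Neumann conditions, Haraux [3] showed that $\mathcal F$ is closed with empty interior. The proof uses the invariance of $K$ under the nonlinearity.
- For the corresponding heat equation, the fast data form a graph of codimension one [4].
- Luo and Xiao [5] proved dominance of slow solutions for the damping $\alpha/t$, assuming a gradient structure and a spectral gap.

Exact asymptotics for analytic elliptic and parabolic problems are given in [6]. Baire-generic lower bounds in the presence of essential spectrum are known for compact nonlinearities [7] and for the Navier–Stokes equations [8, 9].

### 1.2. New results

We use the following conditions on the size of $f$.

**(G)** There is $R>0$ such that, for every $\varepsilon>0$, we have $|f(U)|\le(R+\varepsilon)|u|^{1+p}+\varepsilon e(U)$ near $0$.

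**(L$_0$)** The Lipschitz constant of $f$ on $B_\rho$ tends to $0$ as $\rho\to0$.

**(L$_p$)** There is $L>0$ such that $|f(U)-f(W)|\le L\max(\|U\|,\|W\|)^p\|U-W\|$ near $0$.

The growth hypothesis of [1] implies (G). Condition (L$_p$) holds in all the applications in [1]. It implies (L$_0$), and it implies (G) with $R=L$ because $\|U\|\le|u|+3e(U)$.

We also use two dissipativity conditions.

**(D)** Near $0$, $\ |A^{1/2}u|^2+\langle f(U),u\rangle\ge|f(U)-\nabla F(u)|^2$ for some potential $F$. The choice $F=0$ is allowed.

**(C)** Near $0$, $\ e(U)^2+\langle f(U),u\rangle\ge c\,(e(U)^2+|u|^{p+2})$ for some $c>0$.

Finally, define the open cone
$$\mathcal C=\{U\in X:\ 4\|U\|^2<5|P(u+v)|^2\}.$$
It contains $(u,0)$ for every $u\in K\setminus\{0\}$.

**Theorem 1 (no gradient structure).** *Assume (Gap) and (G).*

*(a) Every decaying solution that is not fast satisfies*
$$\liminf_{t\to\infty}t^{1/p}|u(t)|\ge(pR)^{-1/p},$$
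*and this constant is optimal.*

*(b) If the origin is Lyapunov stable, there are $\delta_0,c_0>0$ such that every $U_0\in\mathcal C\cap B_{\delta_0}$ gives a global solution with*
$$|u(t)|\ge c_0\,(\|U_0\|^{-p}+t)^{-1/p}\qquad\text{for all }t\ge0 .$$

*(c) Each of (D) and (C) implies stability. Under (C), small data also satisfy $\|U(t)\|=O(t^{-1/p})$.*

The main theorem of [1] is the case $f=\nabla F$ of (D). Parts (b) and (c) answer the problem quoted from [2]. In (a), the alternative itself is essentially that of [2], and the new point is the constant.

When the origin is stable, let $\mathcal O$ be the open set of data whose trajectories meet $B_{\delta_0}$. It contains all decaying data. In particular, $\mathcal O=X$ under the hypotheses of the upper bound of [1].

**Theorem 2 (genericity).** *Assume (Gap), (G) and (L$_0$). Then $\mathcal F$ is meagre in $X$. If moreover the origin is stable, then:*

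*(a) $\mathcal F$ is a relatively closed Lipschitz submanifold of $\mathcal O$ of codimension $\dim K$. Its complement in $\mathcal O$ is open and dense, and consists of slow data.*

*(b) If $\dim H\ge2$, then (2) holds on an open dense subset of $\mathcal O$, with $M$ locally uniform in the datum.*

The next theorem needs no gap, kernel, compactness, sign condition or gradient structure.

**Theorem 3 (no spectral gap).** *Assume (L$_p$). There is $c_*>0$, depending only on $p$ and $L$, such that the following hold.*

*(a) If $0\in\sigma(A)$, then outside a meagre set of data every decaying solution satisfies*
$$\limsup_{t\to\infty}t^{1/p}|u(t)|\ge c_*.$$
*If $0\notin\sigma(A)$, every decaying solution is fast.*

*(b) Suppose that, for some $\theta\in(0,1)$, the spectrum meets $[\theta\lambda,\lambda]$ for all small $\lambda>0$. Then some solution satisfies both (2) and $\|U(t)\|=O(t^{-1/p})$.*

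Thus, under (L$_p$), the upper bound of [1] is optimal if and only if $0\in\sigma(A)$. In that case it is optimal for the generic solution.

**Theorem 4 (sharpness).**

*(a) Let $\kappa<1$, $H=\mathbb R^2$ and $A=0$. There is $f=f(u)$ satisfying (L$_p$), with $\langle f(u),u\rangle\ge\kappa|f(u)|^2$ near $0$, such that every solution staying in a certain neighbourhood of $0$ is fast.*

*(b) There is an example with $H=\mathbb R^2$ and $F$ convex, satisfying all hypotheses of both theorems of [1], in which $\mathcal F$ has nonempty interior.*

*(c) There is an example with $p=2$ and $K\neq\{0\}$ in which $\mathcal F$ is dense in $X$. It satisfies (L$_2$) and all hypotheses of both theorems of [1], except that $0$ is not isolated in $\sigma(A)$.*

By (a), the constant $1$ on the right of (D) is optimal, and a sign condition alone cannot replace the gradient structure. By (b), genericity is false under the hypotheses of [1] alone, so (L$_0$) cannot be dropped from Theorem 2. By (c), the main theorem of [1] is false without the gap. That example also shows that $\limsup$ cannot be replaced by $\liminf$ in Theorem 3(a).

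**Methods.** Invariant cones and the Lyapunov–Perron method are classical. The quotient in Lemma 5 is a variant of the generalized Dirichlet quotient of [1]. Condition (D) and the use of a rotation in Theorem 4(a) are inspired by the cocoercivity threshold of Attouch and Maingé [10]. The main tool for Theorem 3 is a Lyapunov–Perron operator whose spectral cut moves with the integration variable. It borrows the scale $\lambda\sim1/t$ from Schonbek's Fourier splitting [11].

## 2. Preliminaries

Solutions are mild solutions. The linear equation generates a $C_0$-group $S(t)$ on $X$. By the standard theory [12], solutions of (1) exist locally in both time directions, are unique, and continue as long as they stay bounded. Hence the time-$t$ map $\Phi_t$ is a locally bi-Lipschitz homeomorphism between open subsets of $X$. In particular, preimages of nowhere dense sets under $\Phi_t$ are nowhere dense.

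We shall use
$$|u|\le\sqrt2\|U\|,\quad |u+2v|\le\sqrt2\|U\|,\quad \|(0,g)\|=\sqrt2|g|,\quad \|U\|^2\le2|u|^2+3e(U)^2 .$$
If $u''+u'+Au=g$ with $g$ continuous in $H$, then
$$\frac d{dt}\|U\|^2=-2e(U)^2+2\langle g,u+2v\rangle.\tag{3}$$
For bounded $A$ this is a direct computation. In general, apply it to the truncations $\mathbf 1_{[0,n]}(A)u$ and pass to the limit in the integrated identity.

Suppose both components of $U$ have spectral support in $[\lambda,\infty)$, where $0<\lambda\le1$. Then $e(U)^2\ge\frac\lambda4\|U\|^2$, so (3) gives
$$\|S(t)U\|\le e^{-\lambda t/4}\|U\|\qquad(t\ge0).\tag{4}$$
Likewise, if $0\notin\sigma(A)$ and $|f(U)|=o(\|U\|)$, then (3) shows that small solutions stay small and are fast. This proves the last sentence of Theorem 3(a).

## 3. Proof of Theorem 1

Put $\gamma=\nu/4$ and $Q=I-P$, and write
$$x=P(u+v),\qquad Y=U-(x,0),\qquad r=|x|,\qquad y=\|Y\|.$$
Then $y^2=|Q(u+v)|^2+|v|^2+2|A^{1/2}u|^2$. Consequently
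$$\|U\|^2=r^2+y^2,\qquad \gamma y^2\le e(U)^2\le y^2,\qquad |u-x|\le\sqrt2\,y,\qquad \mathcal C=\{2y<r\}.$$
In the closure of $\mathcal C$ we have $|u|\ge r/4$ and $\|U\|\le 2r$.

Along solutions, $x'=-Pf(U)$. Subtracting $(r^2)'$ from (3) gives
$$(y^2)'=-2e(U)^2-2\langle f(U),Q(u+v)+v\rangle\le-\gamma y^2+\frac2\gamma|f(U)|^2.\tag{5}$$
Condition (G) implies that, for every $\varepsilon>0$,
$$|f(U)|\le(R+\varepsilon)r^{1+p}+\varepsilon y\qquad\text{near }0.\tag{6}$$

**Lemma 5.** *There are $\delta,c_0>0$ with the following property. Let $U$ be a solution with $\|U(t)\|\le\delta$ on $I=[0,t_1)$, where $t_1\le\infty$.*

*(i) If $U(0)\in\mathcal C$, then on $I$ we have $U(t)\in\mathcal C$, the ratio $y/r^{1+p}$ is bounded, and $|u(t)|\ge c_0(\|U(0)\|^{-p}+t)^{-1/p}$.*

*(ii) If $U(t)\notin\mathcal C$ for all $t\in I$, then $\|U(t)\|\le\sqrt5\,e^{-\gamma t/4}\|U(0)\|$ on $I$.*

*Proof.* Let $\varepsilon=\gamma/(16(1+p))$. Choose $\delta$ so that (6) and $|f(U)|\le\varepsilon\|U\|$ hold for $\|U\|\le\delta$.

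(i) While $2y\le r$, we have $|x'|\le|f(U)|\le2\varepsilon r$. So $r>0$ up to and including a hypothetical first exit time from $\mathcal C$. At that time $2y=r$, and (5) gives
$$(4y^2-r^2)'\le\Big(-\gamma+\frac{32\varepsilon^2}\gamma+4\varepsilon\Big)r^2<0 .$$
This is impossible at a first exit time, so $U$ stays in $\mathcal C$.

Let $q=y^2/r^{2+2p}$. By (5) and (6),
$$q'\le\Big(-\gamma+\frac{4\varepsilon^2}{\gamma}+4(1+p)\varepsilon\Big)q+C\le-\frac\gamma2q+C .$$
Hence $\sqrt{q(t)}\le r(0)^{-p}e^{-\gamma t/4}+C$, with constants independent of the solution. Moreover,
$$(r^{-p})'\le p\,\frac{|f(U)|}{r^{1+p}}\le p\,(R+1+\sqrt q\,).\tag{7}$$
Integration gives $r(t)^{-p}\le C(r(0)^{-p}+t)$, which proves (i).

(ii) Outside $\mathcal C$ we have $\|U\|^2\le5y^2$. Thus $(y^2)'\le(-\gamma+10\varepsilon^2/\gamma)y^2\le-\gamma y^2/2$. ∎

**Part (a).** A decaying solution that is not fast eventually stays in $B_\delta$. By Lemma 5 it then enters $\mathcal C$, stays there, and satisfies
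$$y=O(r^{1+p}).\tag{8}$$
Hence $|u|/r\to1$, and (6) gives $\limsup|f(U)|/r^{1+p}\le R$. The first inequality in (7) yields $\limsup r^{-p}/t\le pR$, as required.

For optimality, take $H=\mathbb R$, $A=0$ and $f=R|u|^pu$. Decaying slow solutions exist by (b) and (c). For them (8) gives $(r^{-p})'\to pR$, so equality holds.

**Part (b).** Choose $\delta_0$ so that solutions starting in $B_{\delta_0}$ stay in $B_\delta$, and apply Lemma 5(i).

**Part (c).** Assume (D) and put $g=f(U)-\nabla F(u)$. From (3),
$$\frac d{dt}\big(\|U\|^2+4F(u)\big)=-2|v+g|^2-2\big(|A^{1/2}u|^2+\langle f(U),u\rangle-|g|^2\big).\tag{9}$$
The right side is nonpositive near $0$, so the origin is stable.

Assume (C). By (G) and $2|u|^{1+p}e(U)\le|u|^{p/2}(|u|^{p+2}+e(U)^2)$, we have
$$|f(U)|\,|v|=o\big(e(U)^2+|u|^{p+2}\big)\qquad\text{as }U\to0.$$
So (3) gives, near $0$,
$$(\|U\|^2)'\le-c\,(e(U)^2+|u|^{p+2})\le-c'\|U\|^{p+2}.$$
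This proves stability and the upper bound. ∎

**Remark.** If $f=\nabla F$ for a potential $F$, the conclusion of (b) holds even without a sign condition. Indeed, $e(U)^2+2F(u)$ is nonincreasing, so small data give global solutions with $y<\delta/3$ for all time. Whenever $\|U\|\ge\delta$, such a solution lies in $\mathcal C$ and has $|u|\ge\delta/8$. On each remaining time interval Lemma 5(i) applies.

We record one more consequence of Lemma 5.

**Lemma 6.** *Assume (Gap), (G) and stability. Then $\mathcal S=\mathcal O\setminus\mathcal F$ is open and consists of slow data. If $K=\mathbb R\varphi$, then $\mathcal S$ is the disjoint union of two open sets $\mathcal S_\pm$, on which $\pm\langle u(t),\varphi\rangle>0$ for large $t$.*

*Proof.* By Lemma 5, a datum lies in $\mathcal S$ exactly when $U(t_0)\in B_{\delta_0}$ and $U(t_1)\in\mathcal C$ for some $t_0\le t_1$. This is an open condition, and it implies slowness. If $K=\mathbb R\varphi$, then for $t\ge t_1$ the sign of $\langle x,\varphi\rangle$ is constant. It equals the sign of $\langle u,\varphi\rangle$, because $|u-x|<r$ in $\mathcal C$. ∎

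## 4. Proof of Theorem 2

**The local graph.** Let $X_s=\{U:x=0\}$, and let $\Pi:U\mapsto Y$ be the orthogonal projection onto $X_s$. The group $S(t)$ fixes $K\times\{0\}$ pointwise and preserves $X_s$. By the identity in (5), its norm on $X_s$ is at most $e^{-\gamma t}$ for $t\ge 0$.

Choose $\rho\le\delta$ so that $f$ is $\gamma/12$-Lipschitz on $\overline B_\rho$. Let $\tilde f$ be $f$ composed with the nearest-point projection onto $\overline B_\rho$. It is $\gamma/12$-Lipschitz on $X$. For $\eta\in X_s$ consider
$$U(t)=S(t)\eta-\int_0^tS(t-s)\Pi\big(0,\tilde f(U(s))\big)\,ds+\int_t^\infty\big(P\tilde f(U(s)),0\big)\,ds\tag{10}$$
in the space of continuous functions with finite norm $\sup_{t\ge0}e^{\gamma t/4}\|U(t)\|$. The right side is Lipschitz in $U$ with constant at most
$$\frac\gamma{12}\Big(\frac{4\sqrt2}{3\gamma}+\frac4\gamma\Big)<\frac12 .$$
So (10) has a unique solution $U_\eta$, the map $\eta\mapsto U_\eta$ is $2$-Lipschitz, and it vanishes at $\eta=0$. The values $U_\eta(0)=\eta+(h(\eta),0)$ form the graph $\Gamma$ of a Lipschitz map $h:X_s\to K$. This graph has two properties.

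- Every point of $\Gamma\cap B_{\rho/2}$ is fast. Indeed, $\|U_\eta(t)\|\le2\|\eta\|e^{-\gamma t/4}<\rho$, so $U_\eta$ solves (1).
- Every fast solution staying in $B_\rho$ starts on $\Gamma$. By Lemma 5(i) it never meets $\mathcal C$. By Lemma 5(ii) it belongs to the weighted space. Integrating $x'=-Pf(U)$ from infinity then gives (10).

Thus $\mathcal F\subset\bigcup_{n\in\mathbb N}\Phi_n^{-1}(\Gamma)$. Since $K\ne\{0\}$, the graph $\Gamma$ is nowhere dense, so $\mathcal F$ is meagre.

**Part (a).** Choose $\rho'\le\rho/2$ so that solutions starting in $B_{\rho'}$ stay in $B_\rho$. Then $\mathcal F\cap B_{\rho'}=\Gamma\cap B_{\rho'}$. Given $U_0\in\mathcal F$, take $T$ with $\Phi_TU_0\in B_{\rho'}$. Composing $\Phi_T$ with $U\mapsto(x-h(Y),Y)$ gives a bi-Lipschitz chart near $U_0$, with values in $K\times X_s$, in which $\mathcal F$ is $\{0\}\times X_s$. The remaining assertions follow from Lemma 6.

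**Part (b).** Every point of $\mathcal S$ has an open neighbourhood $\mathcal N$ and a time $T$ such that solutions from $\mathcal N$ are uniformly bounded on $[0,T]$ and lie in $\mathcal C\cap B_\delta$ for $t\ge T$. On $\mathcal N$, estimate (2) holds exactly when $u$ has no zero in $[0,T]$. This is an open condition, and Lemma 5(i) makes $M$ locally uniform. It remains to prove density.

Fix a two-dimensional subspace $V_2\subset D(A^{1/2})$. Suppose two solutions from $\mathcal N$ differ at time $t_0$ by $(k,0)$, with $k\in V_2$. By Duhamel's formula and Gronwall's lemma, their difference at time $t_0+s\le T$ is $S(s)(k,0)+O(s)|k|$. As $V_2$ is finite-dimensional, there is a uniform $\tau>0$ such that their first components differ by at least $|k|/2$ for $0\le s\le\tau$.

Cover $[0,T]$ by finitely many intervals $J=[t_0,t_1]\subset[0,T]$ of length at most $\tau$. The data in $\mathcal N$ for which $u$ has a zero in $J$ form a relatively closed set. Suppose this set has an interior point.

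Since $\Phi_{t_0}$ is open, there are then $W\in X$ and a disc in $V_2$ with the following property. For each $k$ in the disc, the solution $u_k$ with state $W+(k,0)$ at time $t_0$ comes from $\mathcal N$ and vanishes at some $t(k)\in J$. Then
$$\tfrac12|k-l|\le|u_k(t(k))-u_l(t(k))|=|u_l(t(l))-u_l(t(k))|\le C|t(k)-t(l)| .$$
So the disc is a Lipschitz image of a subset of $\mathbb R$. This is impossible, since such an image has zero area. ∎

## 5. Proof of Theorem 3

For a function $g$ on $[T,\infty)$ with values in $H$ or $X$, let $\|g\|_\alpha$ be the supremum of $t^\alpha$ times the norm of $g(t)$.

On the spectral subspace $H_0=\mathbf 1_{[0,1/8]}(A)H$ define $\mu=\frac12(1-\sqrt{1-4A})$. There we have
$$A=\mu(1-\mu),\qquad A\le\mu\le2A,\qquad \|(1-2\mu)^{-1}\|\le\sqrt2 .$$
Put $Jh=(h,-\mu h)$ and $\tilde Jh=(h,-(1-\mu)h)$. Both are isometries from $H_0$ into $X$, because $(1-\mu)^2+\mu^2+2A=1$. For all real $t$ and all $h\in H_0$,
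$$S(t)Jh=Je^{-t\mu}h,\qquad S(t)\tilde Jh=\tilde Je^{-t(1-\mu)}h,\qquad (0,h)=(J-\tilde J)(1-2\mu)^{-1}h .$$

**Lemma 7.** *Let $T\ge8$. There is a linear map $\mathcal G$, defined on all continuous $g:[T,\infty)\to H$ with $\|g\|_{\alpha+1}<\infty$ for some $\alpha>0$, such that $\mathcal Gg=(w,w')$ solves $w''+w'+Aw=g$ and*
$$\|\mathcal Gg\|_\alpha\le C_\alpha\|g\|_{\alpha+1}\qquad\text{for every }\alpha>0 .$$
*The constant $C_\alpha$ depends only on $\alpha$.*

*Proof.* For $s\ge T$ let $E_s=\mathbf 1_{[0,1/s]}(A)$, and define
$$\Lambda_sh=J(1-2\mu)^{-1}E_sh,\qquad \Sigma_sh=(0,h-E_sh)-\tilde J(1-2\mu)^{-1}E_sh .$$
Then $\Lambda_sh+\Sigma_sh=(0,h)$. Since $\mu\le2/s$ on the range of $E_s$,
$$\|S(t-s)\Lambda_sh\|\le\sqrt2\,e^2|h|\qquad(0\le t\le s).$$
By (4) with $\lambda=1/s$, and since $1-\mu\ge\frac12$,
$$\|S(t-s)\Sigma_sh\|\le3e^{-(t-s)/(4s)}|h|\qquad(t\ge s).$$
Define
$$\mathcal Gg(t)=\int_T^tS(t-s)\Sigma_sg(s)\,ds-\int_t^\infty S(t-s)\Lambda_sg(s)\,ds .$$
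The integrands are left-continuous in $s$, hence strongly measurable. Substituting $\tau=t/s$ in the first integral gives the claimed bound, with
$$C_\alpha=3\int_1^\infty e^{-(\tau-1)/4}\tau^{\alpha-1}\,d\tau+\frac{\sqrt2\,e^2}\alpha .$$
Finally, the definition gives
$$\mathcal Gg(t)=S(t-T)\mathcal Gg(T)+\int_T^tS(t-s)(0,g(s))\,ds,$$
so $\mathcal Gg$ is a mild solution. ∎

It is important that the same operator works for all weights. Set $\beta=1/p$, and define $b>0$ by
$$\max(C_\beta,C_{\beta/2})\,L\,(9b)^p=\tfrac12 .$$
Take $T\ge8$ so large that (L$_p$) holds on the closed ball of radius $9bT^{-\beta}$. Put $\mathcal KU=\mathcal G(f(U))$. For continuous $U,W$ with $\|U\|_\beta,\|W\|_\beta\le9b$, we have
$$|f(U(t))-f(W(t))|\le L(9b)^p\,t^{-1}\|U(t)-W(t)\|.$$
Lemma 7 therefore gives
$$\|\mathcal KU-\mathcal KW\|_\alpha\le\tfrac12\|U-W\|_\alpha\qquad\text{for }\alpha\in\{\beta,\beta/2\}.\tag{11}$$

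Let $\mathcal M_T$ be the set of values $U(T)$ of solutions of (1) on $[T,\infty)$ with $\|U\|_\beta\le b$.

**Lemma 8.** *If $0$ is an accumulation point of $\sigma(A)$, then $\mathcal M_T$ is closed and has empty interior.*

*Proof.* By continuous dependence, the solution issuing from a limit point of $\mathcal M_T$ obeys the same bound while it exists. Hence it is global, and $\mathcal M_T$ is closed.

Let $U$ be a solution with $\|U\|_\beta\le b$. Choose $\lambda\in\sigma(A)$ with $0<\lambda\le\min(1/16,1/T)$, and $h\ne0$ with spectral support in $[\lambda/2,2\lambda]$. The linear solution $Z(t)=Je^{-t\mu}h$ satisfies
$$e^{-4\lambda t}|h|\le\|Z(t)\|\le e^{-\lambda t/2}|h| .\tag{12}$$
Thus $e^{-4}\lambda^{-\beta}|h|\le\|Z\|_\beta<\infty$ and $\|Z\|_{\beta/2}\le C\lambda^{-\beta/2}|h|$. After rescaling $h$,
$$\|Z\|_\beta=4b,\qquad \|Z\|_{\beta/2}\le C\lambda^{\beta/2},$$
with $C$ independent of $\lambda$.

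By (11), the map
$$W\mapsto U+Z+\mathcal KU-\mathcal KW$$
is a contraction of the ball $\{\|W-U\|_\beta\le8b\}$ into itself. Its fixed point $W$ solves (1), because the four terms solve the linear equation with right sides $-f(U)$, $0$, $f(U)$ and $-f(W)$.

Using (11) with $\alpha=\beta$, we get $4b\le\frac32\|W-U\|_\beta$. Hence $\|W\|_\beta\ge5b/3$, and $W(T)\notin\mathcal M_T$. Using (11) with $\alpha=\beta/2$, we get
$$\|W(T)-U(T)\|\le\|W-U\|_{\beta/2}\le2\|Z\|_{\beta/2}\le2C\lambda^{\beta/2}.$$
Since $\lambda$ can be arbitrarily small, $U(T)$ is not an interior point of $\mathcal M_T$. ∎

**Part (a).** Put $c_*=\min\{b/2,(pL)^{-1/p}\}$. Call a datum *exceptional* if it is decaying and $\limsup t^\beta|u(t)|<c_*$.

If $0$ is isolated in $\sigma(A)$, then (Gap) holds. Exceptional data are fast by Theorem 1(a), and $\mathcal F$ is meagre by Theorem 2.

Suppose instead that $0$ is an accumulation point. For a decaying solution, (3) and $3e(U)^2\ge\|U\|^2-2|u|^2$ give
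$$(\|U\|^2)'\le-\tfrac12\|U\|^2+2|u|^2\qquad\text{for large }t .$$
Therefore $\limsup t^\beta\|U(t)\|\le2\limsup t^\beta|u(t)|$. So each exceptional datum lies in $\Phi_T^{-1}(\mathcal M_T)$ for some large integer $T$. These countably many sets are nowhere dense by Lemma 8.

**Part (b).** Choose a small positive $\lambda_1\in\sigma(A)$, and then $\lambda_{k+1}\in\sigma(A)\cap[\theta\lambda_k/5,\lambda_k/5]$. The intervals $[\lambda_k/2,2\lambda_k]$ are disjoint. Take unit vectors $h_k$ with spectral support in them, and set
$$h=\sum_k\lambda_k^\beta h_k,\qquad Z(t)=(z(t),z'(t))=Je^{-t\mu}h .$$
By orthogonality and (12),
$$\sum_k(\lambda_kt)^{2\beta}e^{-8\lambda_kt}\le t^{2\beta}|z(t)|^2=t^{2\beta}\|Z(t)\|^2\le\sum_k(\lambda_kt)^{2\beta}e^{-\lambda_kt}.$$
The right side is bounded, because $\lambda_{k+1}\le\lambda_k/5$. The left side is bounded below on $[T,\infty)$, because for large $t$ some $\lambda_kt$ lies in $[\theta/5,1]$.

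For small $\varepsilon>0$, (11) gives a solution of $W=\varepsilon Z-\mathcal KW$ with $\|W\|_\beta\le2\varepsilon\|Z\|_\beta$. It solves (1), and
$$\|W-\varepsilon Z\|_\beta\le C_\beta L\|W\|_\beta^{1+p}=O(\varepsilon^{1+p}).$$
For $\varepsilon$ small, the first component of $W$ therefore has norm at least $c\varepsilon t^{-\beta}$ on $[T,\infty)$. The translate $W(\cdot+T)$ is the required solution. ∎

## 6. Proof of Theorem 4

We need an elementary comparison lemma.

**Lemma 9.** *Let $0<\omega<\frac12$, and let $z''+z'+c(t)z=0$ with $c$ continuous and $c\le\omega/2$. If $z(0)>0$ and $z'(0)>-\omega z(0)$, then $z'>-\omega z$ and $z(t)\ge z(0)e^{-\omega t}$ for all $t\ge0$.*

*Proof.* At a first zero of $z'+\omega z$ we would have $z>0$ and $(z'+\omega z)'=(\omega-\omega^2-c)z>0$. This is impossible. ∎

### (a) A rotation

Identify $H$ with $\mathbb C$, choose $k$ with $\max(\kappa,0)<k<1$, and set
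$$f(u)=(i|u|^p+k|u|^{2p})u .$$
Then $\|Df(u)\|=O(|u|^p)$, $\langle f(u),u\rangle=k|u|^{2p+2}$ and $|f(u)|^2=(1+o(1))|u|^{2p+2}$. So $f$ satisfies (L$_p$) and the stated inequality.

Let $g=u'+f(u)$. Then $g'=-g+Df(u)(g-f(u))$, so near the origin
$$(|g|^2)'\le-|g|^2+C|u|^{2p}|f(u)|^2.$$
Combine this with the identity (9) for $F=0$. In a small ball, the function $\Psi=\|U\|^2-2|g|^2$ satisfies
$$\Psi'\ge(1-k)|u|^{2p+2}.$$
A solution staying in this ball has $\int_0^\infty|u|^{2p+2}\,dt<\infty$. Since $u'$ is bounded, $u\to0$, and the equation gives $u'\to0$. Thus $\Psi$ is nondecreasing with limit $0$, so $\Psi\le0$. If the solution were not fast, (8) would give $\Psi/|u|^2\to1$, a contradiction. ∎

### (b) An open set of fast solutions

Write $u=(a,w)\in\mathbb R^2$. Put $\omega=1/(4(1+p))$ and $A(a,w)=(0,\omega w/4)$. Define
$$G(a,w)=\frac{(|a|+|w|)^{p+2}}{p+2},\qquad F(u)=\min_{\tilde u}\Big\{G(\tilde u)+\tfrac12|u-\tilde u|^2\Big\}.$$
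By Moreau's theory [13], $F$ is convex, with Lipschitz gradient $\nabla F(u)=u-\pi(u)$. The minimizer $\pi(u)$ is $1$-Lipschitz in $u$ and is characterized by $u-\pi(u)\in\partial G(\pi(u))$.

Since $\pi(0)=0$, we get $|\nabla F(u)|\le C|u|^{1+p}$. Convexity gives $\langle\nabla F(u),u\rangle\ge F(u)$. Distinguishing the cases $|\tilde u|\ge|u|/2$ and $|\tilde u|<|u|/2$ gives $F(u)\ge c\min(|u|^{p+2},|u|^2)$. So all the hypotheses of [1] hold.

Define $z=z(w)$ by $z+|z|^pz=w$. For $z>0$ we have $\partial G(0,z)=z^{1+p}([-1,1]\times\{1\})$. Hence $\pi(a,w)=(0,z(w))$ in the cusp
$$\{w>0,\ |a|\le z(w)^{1+p}\}.$$
There, equation (1) coincides with the decoupled system
$$a''+a'+a=0,\qquad w''+w'+\tfrac\omega4w+|z(w)|^pz(w)=0 .$$
Small solutions of this system stay small and decay exponentially, by Section 2.

Take small data with $w(0)>0$ and $w'(0)>-\omega w(0)$. Lemma 9 and $z(w)\ge w/2$ give
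$$z(w(t))^{1+p}\ge(w(0)/2)^{1+p}e^{-t/4}.$$
On the other hand, $|a(t)|\le C(|a(0)|+|a'(0)|)e^{-t/2}$. If also $C(|a(0)|+|a'(0)|)<(w(0)/2)^{1+p}$, the solution stays in the cusp and therefore solves (1). These conditions define a nonempty open set of fast data. ∎

### (c) A dense set of fast solutions

Let $H=\mathbb R\oplus\ell^2$, with elements $u=(a,w)$. Put $k=1/100$ and
$$A(a,w)=\big(0,(w_n/n)_{n\ge1}\big),\qquad \psi(w)=\sum_nw_n^3,\qquad F(u)=\frac{a^4}4+k\Big(a\psi(w)+\frac{|w|^4}4\Big).$$
Young's inequality gives $|a\psi(w)|\le|a||w|^3\le16a^4+\frac3{16}|w|^4$. So $F$ is a continuous quartic form with $\langle\nabla F(u),u\rangle=4F(u)\ge c|u|^4$. All the stated hypotheses follow, and every solution is $O(t^{-1/2})$ by the upper bound of [1]. The equations are
$$a''+a'+a^3=-k\psi(w),\qquad w_n''+w_n'+\Big(\frac1n+3kaw_n+k|w|^2\Big)w_n=0 .$$

It suffices to approximate by fast data any $U_0$ supported in the coordinates $a,w_1,\dots,w_m$. The flow preserves this support. Since $\Phi_T$ is a homeomorphism onto an open set, we may replace $U_0$ by $\Phi_TU_0$. So we may assume that $U_0$ is as small as we wish in terms of $m$.

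Put $\omega=1/(16m)$. Activate one further coordinate $z=w_n$, $n>m$, with $z(0)=\varepsilon>0$ small and $z'(0)=0$. In the resulting finite-dimensional system, regard the eigenvalue $1/n$ as a parameter $\lambda\in[0,\omega/4]$.

**Claim.** *For all sufficiently small $\lambda$, we have $a(t)<0$ for all large $t$.*

*Step 1: estimates uniform in $\lambda$.* By (9), the solution stays small, uniformly in $\lambda$. Let $N(t)$ be the phase-space norm of the block $(w_1,\dots,w_m)$. By (3) and smallness, $(N^2)'\le-N^2/(4m)$, so $N(t)\le N(0)e^{-2\omega t}$. Lemma 9 gives $z'>-\omega z$ and $z\ge\varepsilon e^{-\omega t}$. Hence $\psi(w(t))>0$ for $t\ge T_0$, with $T_0$ independent of $\lambda$.

With $d=a'+a/2$, we have
$$a'=-\tfrac12a+d,\qquad d'=-\tfrac12d+\big(\tfrac14-a^2\big)a-k\psi(w).$$
Since $a^2\le\frac14$, the open quadrant $\{a<0,\ d<0\}$ is forward invariant for $t\ge T_0$. By continuous dependence on $\lambda$, it is enough to show that the solution with $\lambda=0$ lies in this quadrant at some time after $T_0$.

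*Step 2: the case $\lambda=0$.* This finite-dimensional system satisfies (Gap), (G) and the hypotheses of the upper bound of [1]. So $\|U\|=O(t^{-1/2})$. Also $|u'|=O(t^{-3/2})$, either by (8) or because the solution is fast. The functions
$$\xi=\sqrt t\,(a+a'),\qquad \zeta=\sqrt t\,(z+z')>0$$
are therefore bounded, and they satisfy
$$t\xi'=\frac\xi2-\xi^3-k\zeta^3+o(1),\qquad \frac{t\zeta'}\zeta=\frac12-\frac z{z+z'}\big(3k\xi\zeta+k\zeta^2+o(1)\big).$$
Here $0<z/(z+z')<2$. For large $t$ we draw three successive conclusions, using $\int^\infty dt/t=\infty$.

1. If $\xi\ge1$, then $t\xi'\le-\frac14$. So eventually $\xi\le1$.
2. If then $\zeta\le3$, we have $t\zeta'/\zeta\ge\frac12-36k-o(1)\ge\frac1{10}$. So eventually $\zeta\ge3$.
3. If then $\xi\ge-\frac12$, we have $\xi/2-\xi^3\le1/(3\sqrt6)<0.14$ and $k\zeta^3\ge0.27$. Hence $t\xi'\le-\frac1{10}$. So eventually $\xi\le-\frac12$.

Since $a'=O(t^{-3/2})$, both $a$ and $d$ are eventually negative. This proves the claim.

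*Step 3: shooting.* Apply the claim also to $-U_0$, and use that $\nabla F$ is odd. For large $n$, the choice $w_n(0)=\varepsilon$ makes $a$ eventually negative, while $w_n(0)=-\varepsilon$ makes it eventually positive.

The system in the coordinates $a,w_1,\dots,w_m,w_n$ has a one-dimensional kernel and a stable origin, and all its solutions decay. Suppose no datum on the segment $w_n(0)\in[-\varepsilon,\varepsilon]$ were fast. By Lemma 6, the disjoint open sets $\mathcal S_\pm$ would cover the segment, and each would contain an endpoint. This contradicts connectedness. As $\varepsilon$ is arbitrarily small, $\mathcal F$ is dense. ∎

In this example, for each $j\in\mathbb N$, the data with $\liminf t^j|u(t)|=0$ form a $G_\delta$ set containing $\mathcal F$. Together with Theorem 3, this shows that the generic solution satisfies
$$0<\limsup_{t\to\infty} t^{1/2}|u(t)|<\infty\qquad\text{and}\qquad\liminf_{t\to\infty} t^j|u(t)|=0\quad\text{for every }j.$$
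So without the gap, the slow–fast alternative can fail for generic data.

## 7. Applications

Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain, and let $(n-2)p\le2$. The two model problems of [1] are
$$u_{tt}+u_t+Au+|u|^pu=0,$$
with $A=-\Delta$ and Neumann conditions, or $A=-\Delta-\lambda_1$ and Dirichlet conditions. Here $\lambda_1$ is the first Dirichlet eigenvalue. Let $\varphi>0$ be the $L^2$-normalized generator of $K$.

**Corollary 10.** *In both problems $X=\mathcal S_+\sqcup\mathcal F\sqcup\mathcal S_-$, where $\mathcal F$ is a closed Lipschitz hypersurface and $\mathcal S_\pm$ are open sets with dense union. For data in $\mathcal S_\pm$,*
$$t^{1/p}u(t)\longrightarrow\pm\Big(p\int_\Omega\varphi^{p+2}\Big)^{-1/p}\varphi\qquad\text{in }H^1(\Omega).$$

*Proof.* Conditions (Gap), (L$_p$) and the hypotheses of the upper bound are verified in [1, Section 4.1]. The decomposition follows from Theorem 1(c), Theorem 2 and Lemma 6.

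For a slow solution write $x=\xi\varphi$, and put $m=\int_\Omega\varphi^{p+2}$. By (8) and (L$_p$),
$$\xi'=-m|\xi|^p\xi+O(|\xi|^{1+2p}).$$
Hence $(|\xi|^{-p})'\to pm$. Since $\|u-\xi\varphi\|_{H^1}=O(|\xi|^{1+p})$, the limit follows. ∎

**A non-gradient equation.** Take complex-valued $u$ and $f(u)=(1+i\chi)|u|^pu$ with real $\chi\neq0$, and either operator above. This $f$ is not a gradient, but (L$_p$) and (C) hold. By Theorems 1 and 2, all small data outside a Lipschitz submanifold of real codimension two decay exactly like $t^{-1/p}$.

**Unbounded domains.** On $\mathbb R^n$ with $(n-2)p\le2$, the embedding $H^1\subset L^{2p+2}$ gives (L$_p$) for $f(u)=\pm|u|^pu$. The generic lower bound of Theorem 3(a) therefore holds for every $A=-\Delta+V\ge0$ with $V$ bounded and $0\in\sigma(A)$, whether or not $0$ is an eigenvalue.
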